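\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\problembox}[3]{\begin{center}\begin{tabular}{rp{11.5cm}}
{\bf Problem:}&#1\\ {\bf Input:}&#2\\ {\bf Output:}&#3\end{tabular}\end{center}}
\newcommand{\ext}{\textsc{RepExt}}
\newcommand{\fixed}{\textsc{Fixed}}
\newcommand{\sub}{\textsc{Sub}}
\newcommand{\add}{\textsc{Add}}
\newcommand{\both}{\textsc{Both}}
\newcommand{\binpack}{\textsc{BinPacking}}
\newcommand{\listpack}{\textsc{ListPacking}}
\newcommand{\INT}{\textsf{INT}}
\newcommand{\PINT}{\textsf{PINT}}
\newcommand{\PATH}{\textsf{PATH}}
\newcommand{\CHOR}{\textsf{CHOR}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\calR}{\mathcal{R}}
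\newcommand{\calK}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wlt}{\vartriangleleft}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\minspan}{minspan}

\title{Extending Partial Representations of Interval Graphs\\ and Path Graphs in a Given Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klav\'{\i}k, Kratochv\'{\i}l, Otachi and Saitoh studied the extension of partial
subtrees-in-tree representations. They showed that for proper interval graphs in a fixed path, an
instance with $k$ pre-drawn intervals can be decided by solving $2^k$ instances of \binpack. They
also classified the complexity of the extension problems for four graph classes and four ways of
modifying the tree, with one exception.

We strengthen both results. For proper interval graphs, a single instance of \binpack\ with $k+1$
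bins suffices, and it is constructed in polynomial time. For general interval graphs, a single
instance with $\Oh(k)$ bins suffices. Hence these problems are equivalent to \binpack\ under
many-one reductions which change the parameter linearly. We solve them in time
$2^{\Oh(k)}n^k$, up to logarithmic factors and the time for reading the input. This answers the
question whether the problem for interval graphs belongs to \XP.

We also settle the exceptional case. Extending partial representations of path graphs is
\NP-complete when the tree may be both subdivided and enlarged. This holds even for split graphs,
subcubic trees, and pre-drawn paths consisting of single nodes.
\end{abstract}

\section{Introduction}

In an \emph{intersection representation} of a graph, every vertex $v$ receives a set $R_v$, and two
sets meet exactly when their vertices are adjacent. The \emph{partial representation extension}
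problem, introduced in~\cite{kkv}, prescribes some of these sets and asks for the others. On the
real line, it is solvable in linear time for interval graphs~\cite{br,kkosv} and for proper interval
graphs~\cite{kkorssv}.

Klav\'{\i}k, Kratochv\'{\i}l, Otachi and Saitoh~\cite{kkos} showed that the situation changes when
the sets are subtrees of a given tree. The tree offers only limited room, and distributing this room
is a packing problem. They made the connection with packing precise for one class, at the price of
exponentially many oracle calls. They left open what happens for general interval graphs, and
whether one of the problems for path graphs is hard. In this paper, we remove the exponential
overhead and answer both questions.

\subsection{The Graph Classes}

\emph{Chordal graphs} (\CHOR) are the intersection graphs of subtrees of a tree $T$. If all the
subtrees are paths, we get \emph{path graphs} (\PATH). If $T$ is a path as well, we get
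\emph{interval graphs} (\INT). If moreover no subpath properly contains another, we get
\emph{proper interval graphs} (\PINT). A \emph{split graph} is a graph whose vertices can be
partitioned into a clique and an independent set. We speak of \emph{vertices} of the represented
graph and \emph{nodes} of the tree.

\subsection{Partial Representation Extension}

We follow the definitions of~\cite{kkos}. A \emph{partial representation} $\calR'$ of $G$ consists of
a tree $T'$ and a representation of an induced subgraph of $G$ in $T'$. The vertices of this
subgraph are \emph{pre-drawn}. The \emph{type} $\mathfrak T$ of the problem says which trees $T$ may
replace $T'$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item \fixed: only $T'$ itself;
\item \sub: subdivisions of $T'$;
\item \add: trees containing $T'$;
\item \both: trees containing a subdivision of $T'$.
\end{itemize}
A node subdividing an edge $xy$ joins precisely those pre-drawn subtrees which contain both $x$
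and $y$. For \INT\ and \PINT, the trees $T'$ and $T$ are paths.

\problembox{$\ext(\mathcal C,\mathfrak T)$}
{A graph $G$ and a partial representation $\calR'$ in a tree $T'$.}
{Is there a representation of $G$ of the class $\mathcal C$, in a tree allowed by $\mathfrak T$, which
agrees with $\calR'$ on the pre-drawn vertices?}

Throughout, $G$ has $n$ vertices and $m$ edges, $k \ge 1$ vertices are pre-drawn, and $T'$ has $t$
nodes.

\subsection{Our Results}

\heading{Equivalence with Bin Packing.}
In \binpack, we are given $b$ bins of a common volume $V$ and items of positive integer sizes, and
we ask whether the items fit into the bins. All numbers are written in unary. Theorem~1
of~\cite{kkos} reduces \binpack\ to $\ext(\PINT,\fixed)$, and in the other direction it gives a weak
truth-table reduction with $2^k$ queries. For \INT, only the reduction from \binpack\ is given
there. Our main result is the following.

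\begin{theorem}\label{thm:equiv}
There are polynomial-time many-one reductions between the following problems, in both directions.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $\ext(\PINT,\fixed)$ with $k$ pre-drawn intervals reduces to \binpack\ with $k+1$ bins,
and conversely.
\item[(b)] Each of $\ext(\INT,\fixed)$ and $\ext(\INT,\add)$ with $k$ pre-drawn intervals reduces to
\binpack\ with at most $25k$ bins. Conversely, \binpack\ with $b$ bins reduces to each of them with
at most $b$ pre-drawn intervals.
\end{enumerate}
\end{theorem}

Here $k$ is a part of the input, and the degree of the polynomial does not depend on it. All these
problems are \NP-complete, so the content of the theorem is the control of the parameter. The
reductions to \binpack\ are new; the converse ones are those of~\cite{kkos}.

\heading{Parameterized Complexity.}
The algorithms of~\cite{kkos} take time $n^{\Oh(k)}$ for $\ext(\PINT,\fixed)$, and
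$\Oh(n+m+t^{2t^2})$ for both interval classes and the type \fixed. Problem~2 of that paper asks
whether $\ext(\INT,\fixed)$ is in \XP\ with respect to $k$. The answer is positive.

\begin{theorem}\label{thm:alg}
The problems $\ext(\PINT,\fixed)$, $\ext(\INT,\fixed)$ and $\ext(\INT,\add)$ can be solved in time
$2^{\Oh(k)}(n^k\log^{\Oh(1)}n+m)$, and also in time $2^t n^{\Oh(1)}$. Under the Exponential Time
Hypothesis (ETH), none of them can be solved in time $f(k)\,n^{o(k)}$ for any function $f$.
\end{theorem}

The second bound settles Problem~3 of~\cite{kkos}, on the parameter $t$, for the two interval
classes. The lower bound just combines the reduction of~\cite{kkos} with a recent theorem of
Bringmann, D\"urr and W\k{e}grzycki~\cite{bdw}.

\heading{Path Graphs.}
Problem~1 of~\cite{kkos} asks for the one entry of Table~\ref{tab:all} which was not determined
there.

\begin{theorem}\label{thm:path}
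The problem $\ext(\PATH,\both)$ is \NP-complete, even if $G$ is a split graph, $T'$ has maximum
degree three, and every pre-drawn path is a single node. Under ETH, it cannot be solved in time
$2^{o(n+t)}$. The same holds for the types \fixed, \sub\ and \add.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
 & \PINT & \INT & \PATH & \CHOR\\ \hline
\fixed & \NP-complete$^*$ & \NP-complete$^*$ & \NP-complete & \NP-complete\\
\sub & linear & linear & \NP-complete & \NP-complete\\
\add & linear & \NP-complete$^*$ & \NP-complete & \NP-complete\\
\both & linear & linear & \textbf{\NP-complete (new)} & \NP-complete
\end{tabular}
\caption{The complexity of $\ext(\mathcal C,\mathfrak T)$. For all entries but the new one,
see~\cite{kkos}. Stars mark the problems covered by Theorems~\ref{thm:equiv} and~\ref{thm:alg}.}
\label{tab:all}
\end{table}

The hardness proofs of~\cite{kkos} start from \textsc{3-Partition} and confine the representation
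to a limited space. For the type \both, this is done by a pre-drawn subtree covering a branching
tree, which a path cannot do. Our reduction starts from \textsc{3-Coloring} instead.

\subsection{Related Problems}

Extendible partial interval representations on the real line are characterized in~\cite{kkosv} by a
partial order on maximal cliques, which is tested node by node in a PQ-tree. We use both ideas;
Lemma~\ref{lem:valid} is a version of that characterization. What we add is a description of how
many cliques the extensions can put into each part of the path.

Jansen, Kratsch, Marx and Schlotter~\cite{jkms} proved that \binpack\ is \textsf{W[1]}-hard with
respect to the number of bins. They encode vectors of constant dimension by the digits of one
integer, and so does our Lemma~\ref{lem:moments}. Packing with lists of allowed bins, which is our
intermediate problem, is studied by Bodlaender, Hanaka and Otachi~\cite{bho} as a source of hardness
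proofs. Here we need to eliminate the lists.

Viewing the branches around a clique of a path graph as colors goes back to Monma and
Wei~\cite{mw}. Alc\'on, Gutierrez and Mazzoleni~\cite{agm} and Enright and Pergel~\cite{ep} reduce
graph coloring to finding representations in trees of bounded degree, and our edge gadget is of the
same kind. For the type \both, the degree of $T$ is unbounded. The new ingredient is a vertex gadget
which makes the added branches useless as colors.

\section{Preliminaries}

\heading{Notation.}
Let $W$ be the set of pre-drawn vertices, so $|W|=k$. For \INT\ and \PINT, the nodes of $T'$ are
$1,\dots,t$. The input gives $t$ and the endpoints of the pre-drawn intervals, and an arithmetic
operation with these numbers takes constant time. When we say that a reduction \emph{rejects}, it
outputs a trivial negative instance.

\heading{Components and Indistinguishable Vertices.}
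A component of $G$ is \emph{located} if it contains a pre-drawn vertex, and \emph{unlocated}
otherwise. The union of the sets representing a component is its \emph{area}. Areas are connected
and pairwise disjoint.

Vertices with equal closed neighborhoods are \emph{indistinguishable}. For \PINT, we \emph{prune} the
input in linear time, as in~\cite{kkos}. We repeatedly delete a vertex which is not pre-drawn and is
indistinguishable from another one. If two pre-drawn intervals coincide, we delete one of them if
their vertices are indistinguishable, and reject otherwise. This does not change the answer. After
pruning, distinct vertices have distinct intervals in every extension.

\heading{Maximal Cliques.}
By the Helly property, the subtrees of a maximal clique $K$ share a node, and the vertices whose
subtrees contain this node are exactly those of $K$. From now on, \emph{clique} means maximal clique
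unless stated otherwise. An interval graph has at most $n$ cliques. Let $\calK_v$ be the set of
cliques containing $v$. An ordering of all cliques is \emph{consecutive} if every $\calK_v$ is
consecutive in it. Such an ordering exists if and only if $G$ is an interval graph~\cite{fg}.

\heading{PQ-trees.}
For an interval graph, Booth and Lueker~\cite{bl} construct in time $\Oh(n+m)$ a rooted tree with the
following property. Its leaves are the cliques, and each inner node is a P-node or a Q-node with at
least two children. A \emph{local order} at a P-node is any ordering of its children. At a Q-node, it
is one prescribed ordering or its reversal. The consecutive orderings are exactly the orderings of
the leaves obtained by choosing a local order at every inner node. Let $\calK(\mu)$ be the set of
cliques below a node $\mu$. The next two facts are standard.

\begin{lemma}\label{lem:pq}
For every vertex $v$ and node $\mu$, the sets $\calK_v$ and $\calK(\mu)$ are disjoint or nested. If
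$\mu$ is a P-node and $\calK_v\subsetneq\calK(\mu)$, then $\calK_v$ lies below a single child of
$\mu$.
\end{lemma}

\begin{proof}
Suppose that the first claim fails. In a consecutive ordering, say that some clique of $\calK_v$
precedes $\calK(\mu)$. Then the first clique of $\calK(\mu)$ contains $v$ and the last one does not.
Mirroring the subtree of $\mu$ makes $\calK_v$ non-consecutive, a contradiction. If the second claim
fails, then by the first one $\calK_v$ is the union of the sets $\calK(\nu)$ for at least two, but
not all, children $\nu$ of $\mu$. Putting another child between two of them gives a contradiction
again.
\end{proof}

\section{Interval Graphs}

We first describe the space used by extensions, then translate the description into a packing
problem, and finally derive the algorithms.

\subsection{Structural Results}

\heading{Endpoint Orderings of \PINT.}
The \emph{core} of a located component is the smallest subpath containing its pre-drawn intervals.
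Consider a proper representation of the component which extends $\calR'$ in a two-way infinite path.
Its \emph{overhang} is the pair $(\alpha,\beta)$ counting the nodes of its area to the left and to
the right of the core. For an unlocated component $C$, let $\minspan(C)$ be the least number of nodes
in its area. The following lemma is essentially contained in~\cite{kkos}. We include a proof because
the symmetry in it is crucial for us.

\begin{lemma}\label{lem:overhang}
Let $G$ be a pruned proper interval graph. In linear time, we can compute $\minspan(C)\le 2|C|$ for
every unlocated component $C$, and a set $O(C)$ of overhangs for every located one, such that:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $O(C)$ is empty, or $\{(\alpha,\beta)\}$, or $\{(\alpha,\beta),(\beta,\alpha)\}$, where
$\alpha+\beta\le 2|C|$;
\item[(ii)] every overhang of $C$ is at least some member of $O(C)$ in both coordinates.
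\end{enumerate}
\end{lemma}

\begin{proof}
The left-to-right order of the intervals of $C$ is unique up to reversal and permuting
indistinguishable vertices~\cite{dhh}, and it can be found in linear time~\cite{cknos}. In a pruned
graph, indistinguishable vertices are pre-drawn, so their order is prescribed. Thus at most two
orders agree with $\calR'$. There are two only if all pre-drawn vertices of $C$ are mutually
indistinguishable.

An order $v_1,v_2,\dots$ determines the sequence of all endpoints: the left endpoint of $v_j$ precedes
the right endpoint of $v_i$ if and only if $j\le i$ or $v_iv_j\in E(G)$. Call a step of this
sequence \emph{short} if it goes from a left endpoint to a right endpoint, and \emph{long} otherwise.
Integer positions of the endpoints give a proper representation with this order exactly when they do
not decrease at short steps and strictly increase at long steps.

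So for an unlocated component, $\minspan(C)$ is one plus the number of long steps. For a located
one, the order is realizable if and only if the positions of every two successive pre-drawn endpoints
increase by at least the number of long steps between them. In that case its least overhang is
$(\alpha,\beta)$, where $\alpha$ counts the long steps before the first pre-drawn endpoint and
$\beta$ those after the last one. Let $O(C)$ consist of these pairs. If there are two orders, then
their patterns of left and right endpoints, with the pre-drawn ones marked, are mirror images.
Mirroring preserves long steps, so it exchanges $\alpha$ and $\beta$.
\end{proof}

\heading{Regions for \INT.}
In the rest of this subsection, $G$ is an interval graph and the type is \fixed. For $w\in W$, let
$I_w$ be the closed real interval with the same endpoints as $R'_w$. The \emph{label} of a real point
$x\in[1,t]$ is $\{w\in W\mid x\in I_w\}$. The label of a clique $K$ is $\lab(K)=K\cap W$. A
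\emph{region} is a maximal subinterval of $[1,t]$ on which the label is constant. There are at most
$2k+1$ regions, ordered from left to right. The \emph{capacity} of a region is the number of integers
in it, which may be zero.

A \emph{placement} of a consecutive ordering is a non-decreasing map $\varphi$ from cliques to regions
which preserves labels. The \emph{load} of a region $B$ is $|\varphi^{-1}(B)|$.

\begin{lemma}\label{lem:placement}
The partial representation is extendible if and only if some consecutive ordering has a placement in
which no load exceeds the capacity.
\end{lemma}

\begin{proof}
Given an extension, choose a common node $x(K)$ of each clique $K$. These nodes are distinct, their
order is consecutive, and $x(K)$ has the label $\lab(K)$. Map $K$ to the region of $x(K)$.

Conversely, choose increasing integers $x(K)\in\varphi(K)$. For $v\notin W$, let $R_v$ be the
smallest subpath containing $x(K)$ for all $K\in\calK_v$. Then for every vertex $v$, pre-drawn or
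not, we have $x(K)\in R_v$ if and only if $v\in K$. So adjacent vertices intersect. Let $u$ and $v$
be non-adjacent. If both are pre-drawn, their intervals are disjoint, so let $u\notin W$. The
endpoints of $R_u$ are nodes $x(K)$ with $u\in K$, so they avoid $R_v$. Also, $R_v$ contains a node
$x(K)$ with $v\in K$, which avoids $R_u$. Hence $R_u\cap R_v=\emptyset$.
\end{proof}

The lemma also reduces $\ext(\INT,\add)$ to $\ext(\INT,\fixed)$ with the same $k$. It is enough to
append $n$ nodes to both ends of $T'$, since no load exceeds $n$.

\heading{Clique Orderings of \INT.}
We assume that the label of every clique is the label of some region, since otherwise there is no
placement. Write $K\wlt K'$ if every region with the label $\lab(K)$ is strictly to the left of every
region with the label $\lab(K')$. Cliques with equal labels are incomparable. Cliques containing two
non-adjacent pre-drawn vertices are comparable, in the order of the two intervals. Call a consecutive
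ordering \emph{valid} if it extends $\wlt$.

\begin{lemma}\label{lem:valid}
A consecutive ordering has a placement if and only if it is valid.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, process the cliques in the given order $<$. Put each into the
left-most region with its label which is not to the left of the region used last. Suppose that this
fails for $K$. Let $B$ be the last region with the label $\lab(K)$, and let $K'<K$ be the first
clique placed strictly to the right of $B$.

Since $K\wlt K'$ does not hold, there is a region $A\le B$ with the label $\lab(K')$; take the last
one. As $K'$ was placed to the right of $A$, it has a predecessor $K''$ with
$A<\varphi(K'')\le B$. Let $J$ be the union of the regions from $\varphi(K'')$ to $B$. Every point of
$J$ lies between $A$ and $\varphi(K')$, so its label contains $\lab(K')$. By the choice of $A$, the
containment is strict.

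Thus the interval $J$ is covered by the closed intervals $I_w$ with $w\in W\setminus K'$. Those which
meet $J$ induce a connected subgraph of $G$ which avoids $K'$ and meets both $K''$ and $K$. But
$K''<K'<K$. A vertex outside $K'$ has all its cliques on one side of $K'$, and adjacent vertices
outside $K'$ have the same side. This is a contradiction.
\end{proof}

Let $B_0<\dots<B_s$ be the regions with a label $S$. All labels between $B_{j-1}$ and $B_j$ contain
$S$, and one of them is larger. So we can fix $w_j\in W\setminus S$ such that $I_{w_j}$ lies strictly
between $B_{j-1}$ and $B_j$. In particular $s\le k$. Fix also a clique $M_j$ containing $w_j$. Every
placement puts $M_j$ inside $I_{w_j}$. Therefore every clique $K$ with the label $S$ satisfies
\begin{equation}\label{eq:index}
\varphi(K)=B_i,\qquad\text{where}\quad i=|\{j\mid M_j<K\}|.
\end{equation}
So every valid ordering has exactly one placement.

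\heading{Local Orders.}
A local order at a node $\mu$ of the PQ-tree is \emph{admissible} if it respects $\wlt$ between
cliques below different children of $\mu$. The order of two cliques is decided at their lowest common
ancestor. So a consecutive ordering is valid if and only if all its local orders are admissible.

Call $\mu$ \emph{plain} if all cliques below it have the same label, and \emph{mixed} otherwise. All
local orders at a plain node are admissible. Put
$$W(\mu)=\{w\in W\mid \calK_w\subsetneq\calK(\mu)\}.$$
By Lemma~\ref{lem:pq}, these are the pre-drawn vertices lying in some but not all cliques below
$\mu$. So $\mu$ is mixed if and only if $W(\mu)\ne\emptyset$. The next lemma is the key step: the
choices at different nodes contribute to the loads independently.

\begin{lemma}\label{lem:local}
Let $\nu$ be a plain child of a mixed node $\mu$, let $S$ be the label of its cliques, and let
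$w\in W(\mu)$. In every valid ordering, all cliques below $\nu$ are placed into $B_i$, where
\begin{equation}\label{eq:local}
\begin{split}
i={}&|\{j\mid w_j\notin W(\mu)\text{ and $I_{w_j}$ is to the left of $I_w$}\}|\\
&+|\{j\mid w_j\in W(\mu)\text{ and $M_j$ is below a child of $\mu$ preceding $\nu$}\}|.
\end{split}
\end{equation}
In particular, this region depends only on the local order at $\mu$.
\end{lemma}

\begin{proof}
We apply~\eqref{eq:index}. No clique below $\nu$ contains $w_j$. If $w_j\in W(\mu)$, then $M_j$ is
below another child of $\mu$, and the local order decides whether it precedes $\calK(\nu)$.

If $w_j\notin W(\mu)$, then no clique below $\mu$ contains $w_j$. Since
$\calK_w\subseteq\calK(\mu)$, the vertices $w$ and $w_j$ are non-adjacent. So $M_j$ precedes the
cliques containing $w$ exactly when $I_{w_j}$ is to the left of $I_w$. The set $\calK(\mu)$ is
consecutive and does not contain $M_j$, so the same comparison holds for all its cliques.
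\end{proof}

A child $\nu$ of $\mu$ is \emph{marked} if $\calK_w\subseteq\calK(\nu)$ for some $w\in W$. Let
$h(\mu)$ be the number of marked children. Every mixed child is marked. A mixed node $\mu$ is
\emph{special} if $\calK_w$ meets two of its children for some $w\in W(\mu)$, and \emph{ordinary}
otherwise. An ordinary node has $h(\mu)\ge1$.

\begin{lemma}\label{lem:nodes}
The PQ-tree has the following properties.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] There are at most $k$ special nodes, and all of them are Q-nodes.
\item[(ii)] The marked children of a node have the same relative order in all admissible local
orders.
\item[(iii)] The sum of $h(\mu)-1$ over all nodes with $h(\mu)\ge1$ is at most $k-1$.
\item[(iv)] The label of a plain marked child belongs to only one region.
\item[(v)] The unmarked children of an ordinary node $\mu$ are plain, and they have a common label
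$S(\mu)$ which is determined by the set $W(\mu)$.
\item[(vi)] There are at most $2k-1$ distinct non-empty sets $W(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A vertex $w$ can make only one node special, namely the lowest one with
$\calK_w\subseteq\calK(\mu)$. By Lemma~\ref{lem:pq}, a special node is not a P-node.

(ii) Vertices which mark different children are non-adjacent, so their cliques are comparable in
$\wlt$.

(iii) The nodes $\nu$ with $\calK_w\subseteq\calK(\nu)$ for some $w\in W$ form a rooted subtree with
at most $k$ leaves. A node $\mu$ of this subtree has $h(\mu)$ children in it.

(iv) Let the child have the label $S$ and let $w\in S$ mark it. If $S$ had two regions, then
$I_{w_1}\subseteq I_w$, so some clique would contain both $w$ and $w_1$. This clique is below the
child, which contradicts $w_1\notin S$.

(v) No vertex of $W(\mu)$ occurs below an unmarked child. Every other pre-drawn vertex lies in all
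or in none of the cliques below $\mu$. It lies in all of them if and only if it has a neighbor in
$W(\mu)$.

(vi) The sets $W(\mu)$ are nested for an ancestor and its descendant, and disjoint for other pairs of
nodes. So they form a laminar family on $k$ elements.
\end{proof}

\subsection{The Reductions to Bin Packing}

We pass through the following problem, again with all numbers in unary.

\problembox{\listpack}
{Bins with non-negative integer volumes. Items, each with a non-negative integer size and a non-empty
\emph{list} of bins. \emph{Switches}, each a pair $(\mathbf a,\mathbf b)$ of non-negative integer
vectors indexed by the bins.}
{Can we put each item into a bin from its list and choose one vector of each switch, so that in
every bin the sizes and the chosen entries sum to at most its volume?}

The \emph{weight} of an instance is
$$\sum_L |L|\;+\sum_{(\mathbf a,\mathbf b)}\bigl(2+2|\supp\mathbf a|+2|\supp\mathbf b|\bigr),$$
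where the first sum runs over the \emph{distinct} lists and the second over the switches.

\heading{From Extension to Lists.}
In the next two proofs, a \emph{fixed load} is an amount which we subtract from the volume of a bin.
If a volume becomes negative, we reject. Items with one-element lists are turned into fixed loads.
The total load never exceeds $2n$, so we truncate all volumes to $2n$.

\begin{proposition}\label{prop:pint}
An instance of $\ext(\PINT,\fixed)$ can be transformed in time $k^{\Oh(1)}(n+m)$ into an equivalent
instance of \listpack\ without switches. It has at most $k+1$ bins of total volume at most $t$, and
its items have total size at most $2n$. Every bin lies in at most three distinct lists.
\end{proposition}

\begin{proof}
We prune $G$ and apply Lemma~\ref{lem:overhang}. We reject if $G$ is not a proper interval graph, if
two cores intersect, or if some $O(C)$ is empty. Let $C_1,\dots,C_c$ be the located components from
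left to right, so $c\le k$. Removing their cores splits $T'$ into possibly empty gaps $0,\dots,c$,
with $C_j$ between the gaps $j-1$ and $j$. The gaps are the bins, and the volume of a gap is its
number of nodes.

An unlocated component $C$ becomes an item of size $\minspan(C)$ whose list contains all bins. If
$O(C_j)=\{(\alpha,\beta)\}$, we add fixed loads $\alpha$ and $\beta$ to the bins $j-1$ and $j$,
respectively. If $O(C_j)=\{(\alpha,\beta),(\beta,\alpha)\}$, we add the fixed load
$\min\{\alpha,\beta\}$ to both these bins, and we create an item of size $|\alpha-\beta|$ with the
list $\{j-1,j\}$. Its two positions give exactly the two overhangs.

In an extension, each unlocated component lies within one gap, and the overhang of $C_j$ lies in the
two adjacent gaps. So an extension gives a packing. Conversely, given a packing, we draw the located
components with the chosen overhangs and put the unlocated ones side by side into the rest of their
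gaps. The bin $j$ can lie only in the full list and in the lists $\{j-1,j\}$ and $\{j,j+1\}$.
\end{proof}

\begin{proposition}\label{prop:int}
An instance of $\ext(\INT,\fixed)$ can be transformed in time $k^{\Oh(1)}(n+m)$ into an equivalent
instance of \listpack\ of weight at most $25k$, with at most $k$ switches and with items of total
size at most $n$. Its bins are the regions, their volumes are at most the capacities, and every list
consists of regions with a common label.
\end{proposition}

\begin{proof}
We reject if $G$ is not an interval graph, if the label of some clique has no region, or if some
node has no admissible local order. By Lemmas~\ref{lem:placement} and~\ref{lem:valid}, it remains to
choose admissible local orders so that no region is overloaded. We start with the volumes equal to
the capacities.

If the root is plain, all cliques have the label $W$. This label has a single region, which receives
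them as a fixed load. Otherwise every clique is below exactly one plain child of a mixed node. By
Lemma~\ref{lem:local}, the vector of loads is a sum over the mixed nodes $\mu$, where the term of
$\mu$ counts the cliques below its plain children and depends only on the local order at $\mu$. We
model the possible values of each term exactly.

\emph{Case 1: A Q-node with one admissible order.} Its term is a fixed load.

\emph{Case 2: A special Q-node with two admissible orders.} The two values of its term form a
switch.

\emph{Case 3: An ordinary P-node.} The plain marked children give fixed loads by
Lemma~\ref{lem:nodes}(iv). The marked children have a forced order, and they delimit $h(\mu)+1$
\emph{slots} for the unmarked children. All unmarked children have the label $S(\mu)$, so $\wlt$ does
not constrain them among themselves. Whether such a child respects $\wlt$ with the marked children
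depends only on its slot; call the slot \emph{open} if it does. So in admissible orders, the unmarked
children choose open slots independently. Every $M_j$ with $w_j\in W(\mu)$ is below a marked child,
so by~\eqref{eq:local} the slot determines the region. An unmarked child $\nu$ becomes an item of
size $|\calK(\nu)|$, and its list consists of the regions of the open slots.

\emph{Case 4: An ordinary Q-node with two admissible orders.} By Lemma~\ref{lem:nodes}(ii), it has
exactly one marked child. If this child is plain, it gives a fixed load. As in Case~3, the two sides
of this child determine regions $B$ and $B'$, possibly equal. Let the unmarked children on the two
sides contain $a\ge a'$ cliques. We add the fixed load $a'$ to each of $B$ and $B'$, and we create an
item of size $a-a'$ with the list $\{B,B'\}$.

By Lemma~\ref{lem:nodes}(i), these cases cover all mixed nodes, and there are at most $k$ switches.
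It remains to bound the weight and the running time.

An ordinary node with $h(\mu)\ge2$ gives at most one list, of size at most
$h(\mu)+1\le3(h(\mu)-1)$. By Lemma~\ref{lem:nodes}(iii), these lists have total size at most $3k$.

Consider an ordinary node with $h(\mu)=1$. The second term of~\eqref{eq:local} is zero for the left
slot, and it is $|\{j\mid w_j\in W(\mu)\}|$ for the right slot. So by Lemma~\ref{lem:nodes}(v), the
two regions depend only on the set $W(\mu)$. By Lemma~\ref{lem:nodes}(vi), such nodes give fewer than
$2k$ distinct two-element lists, of total size at most $4k$.

For the switches, take a valid ordering which uses the vector $\mathbf a$ of every switch. Along
this ordering, the region changes at most $2k$ times. Charge each change to the lowest common
ancestor of the two successive cliques involved. A node from Case~2 has at most one marked child,
hence at most one mixed child, so its plain children form at most two runs of adjacent siblings.
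Thus $|\supp\mathbf a|$ is at most two plus the number of changes charged to this node. Summing over
the switches gives at most $4k$, and the same holds for the vectors $\mathbf b$. So the switches
contribute at most $2k+16k$, and the total weight is at most $25k$.

For the running time, we compute bottom-up for each node $\nu$ the set $W(\nu)$, the number
$|\calK(\nu)|$, and which of the $\Oh(k)$ labels and of the cliques $M_j$ occur below it. The
relation $\wlt$ depends only on labels. So testing the two orders of a Q-node, finding the open
slots of a P-node, and evaluating~\eqref{eq:local} all take time $k^{\Oh(1)}$ per child.
\end{proof}

\heading{Removing Switches and Lists.}
We first make the lists sparse, and then we encode them in the sizes.

\begin{lemma}\label{lem:sparse}
An instance of \listpack\ of weight $\omega$ can be transformed in polynomial time into an
equivalent one with no switches and at most $\omega$ bins, each lying in at most two distinct lists.
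\end{lemma}

\begin{proof}
We replace a switch $(\mathbf a,\mathbf b)$ by two new bins $X$ and $Y$ of volume
$U=1+\|\mathbf a\|_1+\|\mathbf b\|_1$, and by a \emph{blocker} of size $U$ with the list $\{X,Y\}$.
Every non-zero entry $\mathbf a_j$ becomes an item of this size with the list $\{j,X\}$. Likewise,
every non-zero $\mathbf b_j$ becomes an item with the list $\{j,Y\}$. If the blocker is in $X$, then
all items of $\mathbf a$ are forced into the original bins, while all items of $\mathbf b$ may stay
in $Y$. The other case is symmetric. So the new instance is equivalent, and it has the same weight.

Next, we delete the bins lying in no list. A bin of volume $V$ lying in $d\ge1$ distinct lists is
replaced by $d$ copies of volume $V$, one in each of these lists. We add $(d-1)V$ items of size one
whose list consists of the $d$ copies. These items fit if and only if the other items in the $d$
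copies have total size at most $V$. This gives $\omega$ bins, each in at most two lists.
\end{proof}

\begin{lemma}\label{lem:moments}
An instance of \listpack\ without switches, in which every bin lies in at most three distinct lists,
can be transformed in polynomial time into an equivalent instance of \binpack\ with the same number
of bins.
\end{lemma}

\begin{proof}
Let there be $N\ge1$ items, let $L_1,\dots,L_p$ be the distinct lists, and let $V_j$ be the volume of
the bin $j$. Put $\Lambda_j=\{i\mid j\in L_i\}$, so $|\Lambda_j|\le3$. The \emph{index} of an item
with the list $L_i$ is $i$. We add items of size zero so that exactly $N|L_i|$ items have the index
$i$. If the instance is solvable, then by distributing these new items we get a \emph{balanced}
solution, in which each bin $j$ has exactly $N$ items of each index $i\in\Lambda_j$.

For $e=0,\dots,6$, put $D_{j,e}=N\sum_{i\in\Lambda_j}i^e$. Note that $\sum_j D_{j,e}$ equals the sum
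of the $e$-th powers of the indices of all items. Let $Z$ be one plus the sum of all sizes, all
volumes and all numbers $D_{j,e}$. We discard the lists, and we give an item of size $A$ and index
$i$ the new size $A'$, and the bin $j$ the new volume $V'_j$, where
$$A'=A+\sum_{e=0}^6 i^eZ^{e+1},\qquad V'_j=V_j+\sum_{e=0}^6 D_{j,e}Z^{e+1}.$$
These numbers are smaller than $Z^8$, so they are polynomial. No carries occur when new sizes are
added in base $Z$. Clearly, a balanced solution is a packing of the new instance.

Conversely, consider any packing of the new instance. The leading digit of the load of the bin $j$
is at most $D_{j,6}$. Summed over all bins, the two sides are equal, so equality holds in every bin.
Repeating this for $e=5,\dots,0$, we get that the $e$-th powers of the indices in the bin $j$ sum to
exactly $D_{j,e}$. The last digit then shows that the original sizes in the bin $j$ sum to at most
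$V_j$.

The polynomial $f_j(x)=\prod_{i\in\Lambda_j}(x-i)^2$ has degree at most six. Hence the sum of its
values at the indices of the items in the bin $j$ is $N\sum_{i\in\Lambda_j}f_j(i)=0$. Since $f_j$ is
non-negative, each of these indices is a root of $f_j$, that is, a member of $\Lambda_j$. So the
packing respects the lists.

Finally, we equalize the volumes as in~\cite{kkos}. Put $V=2\max_jV'_j+1$, and add an item of size
$V-V'_j$ for every $j$. No two of these items fit together, so each bin receives exactly one of
them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
For (a), we apply Proposition~\ref{prop:pint}, add bins of volume zero to have exactly $k+1$ bins,
and apply Lemma~\ref{lem:moments}. For (b), we reduce the type \add\ to \fixed\ as explained after
Lemma~\ref{lem:placement}. Then we apply Proposition~\ref{prop:int} and Lemmas~\ref{lem:sparse}
and~\ref{lem:moments}.

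We recall the converse reductions from~\cite{kkos}, since we need their size. Take $b$ bins of volume
$V$ and items $A_i$. We may assume that $\sum A_i\le bV$ and, after scaling by four, that every
$A_i\ge4$. Let $t=bV+b-1$, and pre-draw $b-1$ isolated vertices at the nodes $j(V+1)$ for
$1\le j<b$. They leave $b$ gaps of $V$ nodes. For each item, $G$ has a component which is a path,
with $A_i-1$ vertices for \PINT\ and with $A_i+1$ vertices for \INT. In both cases, its smallest area
has $A_i$ nodes. So extensions correspond to packings. For the type \add, we also pre-draw a vertex
adjacent to all others and covering $T'$. It lies in every clique, which forces all cliques into
$T'$. In all three reductions, $n$, $m$ and $t$ are $\Oh(bV)$.
\end{proof}

\subsection{The Parameterized Complexity}

Theorem~\ref{thm:equiv} and dynamic programming already give the time $n^{\Oh(k)}$. To get the
exponent $k$, we solve the instances of \listpack\ directly.

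\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We apply Proposition~\ref{prop:pint} or~\ref{prop:int}, after extending the path for the type \add.

\emph{The parameter $k$.} We try all of the at most $2^k$ choices for the switches. Each choice
leaves $\Oh(k)$ independent instances with at most $k+1$ bins each: one for each label in the case
of \INT, and a single one in the case of \PINT. Consider one of them, with the bins $0,\dots,d$,
where $d\le k$. Delete the items of size zero, set $x_0=1$, and form the polynomial
$$\prod_{\text{items }(A,L)}\ \sum_{j\in L}x_j^A$$
in the variables $x_1,\dots,x_d$. Its monomials are exactly the attainable loads of the bins
$1,\dots,d$, and these determine the load of the bin $0$. So it is enough to list the monomials.

As is standard for subset sums, we multiply the factors along a balanced binary tree using the fast
Fourier transform, and after each multiplication we replace the non-zero coefficients by ones. A
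product of items of total size $\sigma\ge1$ has at most $(\sigma+1)^d\le(2\sigma)^k$ coefficients. On
each of the $\Oh(\log n)$ levels, the values $\sigma$ sum to at most $2n$, so there are at most
$(4n)^k$ coefficients in total. This gives the time $2^{\Oh(k)}n^k\log^{\Oh(1)}n$.

\emph{The parameter $t$.} For the type \add, the first and the last region have capacity at least $n$.
They are never overloaded, so we ignore their loads. In all cases, the remaining volumes $V_j$ sum to
at most $t$. So at most $\prod_j(V_j+1)\le2^t$ vectors of loads respect the volumes. We process the
items and the switches one by one, and we maintain the set of those vectors which are attainable.

\emph{The lower bound.} By~\cite[Theorem~1.1]{bdw}, ETH implies that bin packing with $\ell$ items
and $b$ bins of volume $V$ cannot be solved in time $2^{o(\ell)}V^{o(b)}$. The reductions above have
$k\le b$ and $n=\Oh(bV)$. So an algorithm running in time $f(k)\,n^{o(k)}$ would contradict this
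theorem.
\end{proof}

For the type \fixed, these reductions have $k=b-1$. So the time $\Oh(n^{k-\varepsilon})$, for a fixed
$k\ge2$ and $0<\varepsilon<1$, would give the time $\Oh(V^{b-1-\varepsilon})$ for packing into $b$
bins. Whether that is possible is left open in~\cite{bdw}.

\section{Path Graphs}

In this section, we prove Theorem~\ref{thm:path}.

\subsection{Structural Results}

The reduction rests on a familiar property of path graphs; compare~\cite{mw}. Let $G$ be a split
graph, partitioned into a complete subgraph $Q$ and an independent set $I$. Consider a representation
by paths in a tree $T$ with a node $o$ which lies on all paths of $Q$ and on no path of $I$. The
components of $T-o$ are called \emph{branches}. For $s\in I$, let $\br(s)$ be the branch containing
$R_s$.

\begin{lemma}\label{lem:branches}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] For every $u\in Q$, the neighbors of $u$ in $I$ lie in at most two branches.
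\item[(ii)] If $s,s'\in I$ have a common neighbor and neither of $N(s)$ and $N(s')$ contains the
other, then $\br(s)\ne\br(s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path through $o$ enters at most two branches, which gives (i). For (ii), let $u$ be a common
neighbor and suppose that $\br(s)=\br(s')$. Follow $R_u$ from $o$ into this branch. It meets the
disjoint paths $R_s$ and $R_{s'}$; say that it meets $R_s$ first, in a node $p$. The path $R_{s'}$
avoids $p$ and contains a later node of $R_u$, so $p$ separates $R_{s'}$ from $o$. The path of every
neighbor of $s'$ contains $o$ and meets $R_{s'}$, so it contains $p$. Hence $N(s')\subseteq N(s)$, a
contradiction.
\end{proof}

\subsection{The NP-complete Case}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
For membership in \NP, take an extension and mark the nodes of $T'$ and the ends of all paths.
Repeatedly delete unmarked leaves and suppress unmarked nodes of degree two. This keeps the tree
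allowed by the type and changes no intersection. At most $2(t+2n)$ nodes remain.

For hardness, let $H$ be an instance of \textsc{3-Coloring} with the vertices $1,\dots,N$. We
construct an instance with two properties. If $H$ is 3-colorable, there is an extension of the type
\fixed. If there is an extension of the type \both, then $H$ is 3-colorable. Since \fixed\ is the
most restrictive type and \both\ the least restrictive one, this covers all four types.

\heading{The Tree.}
Start with a node $o$ and attach to it three \emph{spines}, numbered $c=1,2,3$, each a path with $N$
nodes. To the $i$-th node of the spine $c$, attach a path $\alpha_{i,c}\beta_{i,c}\gamma_{i,c}$ by
its end $\alpha_{i,c}$. Attach one more leaf $\delta_{i,c}$ to $\alpha_{i,c}$. The resulting tree
$T'$ has maximum degree three.

\heading{The Graph.}
The complete subgraph $Q$ consists of a vertex $q$, vertices $a_i^1,a_i^2,a_i^3$ for every $i$, and a
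vertex $y_e$ for every edge $e$ of $H$. The independent set $I$ has six vertices for every $i$, with
the following neighborhoods:
\begin{gather*}
N(z_i^c)=\{a_i^c\}\quad(c=1,2,3),\qquad N(d_i^2)=\{a_i^1,a_i^2\},\qquad N(d_i^3)=\{a_i^1,a_i^3\},\\
N(x_i)=\{a_i^1,a_i^2,a_i^3\}\cup\{y_e\mid i\in e\}.
\end{gather*}
We pre-draw $R'_q=\{o\}$ and $R'_{z_i^c}=\{\gamma_{i,c}\}$. The branch containing $x_i$ will be the
color of $i$.

\heading{From an Extension to a Coloring.}
Consider an extension in a tree $T$ containing a subdivision of $T'$. The path $R_q$ is still
$\{o\}$. Since $q$ is adjacent to all other vertices of $Q$ and to no vertex of $I$,
Lemma~\ref{lem:branches} applies. The three spines lie in three distinct branches, which we call $1$,
$2$ and $3$. Thus $\br(z_i^c)=c$. The tree $T$ may have further branches.

Suppose that $\br(x_i)=F\notin\{1,2,3\}$. The vertex $a_i^c$ is adjacent to $z_i^c$ and $x_i$. By
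Lemma~\ref{lem:branches}(i), all its neighbors in $I$ lie in the branches $c$ and $F$. Therefore
$$\br(d_i^2)\in\{1,F\}\cap\{2,F\}=\{F\},\qquad \br(d_i^3)\in\{1,F\}\cap\{3,F\}=\{F\}.$$
But $d_i^2$ and $d_i^3$ share the neighbor $a_i^1$ and have incomparable neighborhoods. This
contradicts Lemma~\ref{lem:branches}(ii). So $\br(x_i)\in\{1,2,3\}$ for every $i$.

If $e=ij$ is an edge of $H$, then $x_i$ and $x_j$ share the neighbor $y_e$. Their neighborhoods are
incomparable because of $a_i^1$ and $a_j^1$. So $\br(x_i)\ne\br(x_j)$, and $i\mapsto\br(x_i)$ is a
proper 3-coloring.

\heading{From a Coloring to an Extension.}
Let $\chi$ be a proper 3-coloring of $H$. We represent $x_i$, $d_i^2$ and $d_i^3$ by single nodes of
$T'$, and we represent $a_i^c$ by the path between two given nodes, according to the following table.
The index $i$ of the nodes is omitted.
$$\begin{array}{c|ccc|ccc}
\chi(i) & x_i & d_i^2 & d_i^3 & a_i^1 & a_i^2 & a_i^3\\ \hline
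1 & \alpha_1 & \beta_1 & \beta_3 & \gamma_1\text{ to }\beta_3 & \gamma_2\text{ to }\beta_1 &
\gamma_3\text{ to }\alpha_1\\
2 & \alpha_2 & \beta_1 & \delta_2 & \gamma_1\text{ to }\delta_2 & \gamma_2\text{ to }\beta_1 &
\gamma_3\text{ to }\delta_2\\
3 & \alpha_3 & \delta_3 & \beta_1 & \gamma_1\text{ to }\delta_3 & \gamma_2\text{ to }\delta_3 &
\gamma_3\text{ to }\beta_1
\end{array}$$
For an edge $e=ij$, we represent $y_e$ by the path from $\alpha_{i,\chi(i)}$ to $\alpha_{j,\chi(j)}$.

Each path of $Q\setminus\{q\}$ has its ends in two different branches, so it contains $o$. For $y_e$,
this is because $\chi$ is proper. The vertices of $I$ occupy distinct nodes, none of which is $o$ or
lies on a spine. The path of $y_{ij}$ has only its two ends outside $o$ and the spines, so it meets
$x_i$, $x_j$ and no other vertex of $I$. The path of $a_i^c$ leaves $o$ and the spines only for nodes
with the index $i$. In every row of the table, $a_i^1$ meets exactly $z_i^1,x_i,d_i^2,d_i^3$ among the
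vertices of $I$, and for $c=2,3$ the path of $a_i^c$ meets exactly $z_i^c,x_i,d_i^c$. So we have a
representation of $G$ in $T'$ which extends $\calR'$.

Finally, $n=9N+|E(H)|+1$ and $t=15N+1$. Under ETH, \textsc{3-Coloring} cannot be solved in time
$2^{o(N+|E(H)|)}$~\cite{ipz}, which gives the lower bound.
\end{proof}

\section{Conclusions}

All sixteen extension problems of~\cite{kkos} are now classified, and the three hard problems for
the interval classes are equivalent to \binpack\ with a linear change of the parameter. We close
with three questions which we have not resolved.

The constant $25$ in Theorem~\ref{thm:equiv}(b) is not optimized. Lemma~\ref{lem:sparse} spends
additional bins on switches and on regions lying in many lists.

\begin{problem}
Does $\ext(\INT,\fixed)$ reduce in polynomial time to \binpack\ with exactly $k+1$ bins?
\end{problem}

The reduction for path graphs pre-draws three nodes for each vertex of $H$, so it says nothing about
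small values of $k$.

\begin{problem}
Is $\ext(\PATH,\both)$ in \XP, or even fixed-parameter tractable, with respect to $k$?
\end{problem}

For the parameter $t$, we have treated only the interval classes. The remaining part of Problem~3
of~\cite{kkos} concerns trees with branching.

\begin{problem}
Are the extension problems for \PATH\ and \CHOR\ of the types \sub, \add\ and \both\ fixed-parameter
tractable with respect to $t$?
\end{problem}

\end{document}
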